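\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\prize}{prize}
\DeclareMathOperator{\side}{side}
\DeclareMathOperator{\best}{best}
\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eL}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}
\title{Euclidean Multiplicative Prize-collecting Steiner Forest\\ with No Loss of Prize}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study \emph{prize-collecting Steiner forest} on points of $\RR^d$ when the prize of a pair is the product of the weights of its two ends, or a sum of constantly many such products. For the task of collecting a prescribed prize $S$, Bateni and Hajiaghayi gave a bicriteria scheme. Its forest is within $1+\eps$ of the optimal length, but it may collect only $(1-\eps')S$, and the exponent of its running time grows with $1/\eps$. We remove both drawbacks. For every fixed $d$, we give a deterministic $(1+\eps)$-approximation that collects at least $S$ and runs in time $2^{O(1/\eps^{d-1})}N^{O(1)}$ on inputs of $N$ bits. The same algorithm solves the penalty version, with the factor $1+\eps$ applied to the length only. Finally, we prove that for collecting a prescribed prize this dependence on $\eps$ is optimal under Gap-ETH.
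\end{abstract}

\section{Introduction}

In \emph{prize-collecting Steiner forest} (PCSF), each pair of terminals carries a prize. One builds a forest, and pays its length plus the prizes of the pairs left unconnected. In the quota version, one looks for a shortest forest whose connected pairs carry a given total prize. For general graphs, Hajiaghayi and Jain~\cite{HJ} gave a $2.54$-approximation for PCSF, and Ahmadi et al.~\cite{AGHJM} improved the factor to $2$.

Many Steiner problems have polynomial-time approximation schemes (PTASs) in Euclidean space of fixed dimension. This was shown for Steiner tree by Arora~\cite{Arora} and Mitchell~\cite{Mitchell}, and for Steiner forest in the plane by Borradaile, Klein and Mathieu~\cite{BKM}; see~\cite{BG,CJJ} for Steiner forest and prize-collecting Steiner tree in doubling metrics. PCSF is an exception, since Bateni, Hajiaghayi and Marx~\cite{BHM} proved it APX-hard in the plane. Some restriction on the prizes is therefore necessary. Bateni and Hajiaghayi~\cite{BH} treated prizes that are products of vertex weights. They obtained a PTAS for the penalty version and a bicriteria scheme for the quota version. To our knowledge, neither has been improved since.

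Meanwhile, the best possible dependence on $\eps$ has been found for some problems whose solutions are connected. Kisfaludi-Bak, Nederlof and W\k{e}grzycki~\cite{KNW} gave $2^{O(1/\eps^{d-1})}n\log n$-time schemes for TSP and Steiner tree. They proved matching lower bounds for TSP and rectilinear Steiner tree under the Gap Exponential Time Hypothesis (Gap-ETH). Van Wijland and Zhou~\cite{WZ} reached the same dependence on $\eps$ for $k$-TSP. Here we reach it for forests with multiplicative prizes, while giving up none of the prize.

\subsection{Problem definition}

Fix constants $d\ge2$ and $q\ge1$. The input has $N$ bits. It consists of a set $V$ of $n$ \emph{terminals} in $\RR^d$ with rational coordinates, and of weight functions $a_1,b_1,\dots,a_q,b_q\colon V\to\ZZ_{\ge0}$ written in binary. (Rational weights can be scaled to integers.) The ordered pair $(u,v)$ has prize $\sum_j a_j(u)b_j(v)$. With the notation $f(X)=\sum_{v\in X}f(v)$, the pairs inside $X\subseteq V$ have total prize
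\[ \pi(X)=\sum_{j=1}^q a_j(X)\,b_j(X). \]
A \emph{network} $F$ is a finite union of segments, so every point of $\RR^d$ may serve as a Steiner point. A terminal not on $F$ counts as a component by itself. Let $\prize(F)$ be the sum of $\pi(C\cap V)$ over the components $C$ of $F$. Any network can be pruned to a forest with the same prize.

We keep the names used in~\cite{BH}. \emph{Multiplicative PCSF} (MPCSF) minimizes $\len(F)$ plus the \emph{penalty} $\pi(V)-\prize(F)$. The problem \emph{$S$-MPCSF} minimizes $\len(F)$ subject to $\prize(F)\ge S$. The symmetric case of~\cite{BH} is $q=1$ with $a_1=b_1$, and the asymmetric case is $q=1$. Taking $a_1$ to be the indicator of a root gives the prize-collecting and quota Steiner tree problems.

\subsection{Our contribution}

The main theorem of Bateni and Hajiaghayi~\cite[Theorem 2]{BH} finds, in the plane, a forest within $1+\eps$ of the optimal length for $S$-MPCSF that collects $(1-\eps')S$. Their bound on the running time has the form $(n/\eps')^{\Theta(1/\eps)}$. So it meets the quota in polynomial time when the weights are polynomially bounded, but not for general weights, and the exponent depends on $\eps$ in either case. Our main result covers the whole trade-off between length and prize.

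\begin{theorem}\label{thm:main}
Fix $d\ge2$ and $q\ge1$. Given $0<\eps<1$, a deterministic algorithm running in time $2^{O(1/\eps^{d-1})}N^{O(1)}$ outputs a list of forests with the following property. For every network $F^*$, the list contains a forest $F$ with
\[ \len(F)\le(1+\eps)\len(F^*)\qquad\text{and}\qquad \prize(F)\ge\prize(F^*). \]
\end{theorem}

Here and below, the constants hidden in $O(\cdot)$ depend only on $d$ and $q$. The next theorem strengthens all three results on multiplicative prizes in~\cite[Theorems 2--4]{BH}.

\begin{theorem}\label{thm:cor}
In time $2^{O(1/\eps^{d-1})}N^{O(1)}$ one can compute a $(1+\eps)$-approximate solution of $S$-MPCSF that collects at least $S$. In the same time one can compute a solution of MPCSF whose cost is at most $(1+\eps)\len(F^*)+\pi(V)-\prize(F^*)$ for every network $F^*$.
\end{theorem}

For $S$-MPCSF, and hence in Theorem~\ref{thm:main}, the dependence on $\eps$ is tight.

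\begin{theorem}\label{thm:hard}
Fix $d\ge2$. Unless Gap-ETH fails, Euclidean $S$-MPCSF has no $(1+\eps)$-approximation algorithm with running time $2^{o(1/\eps^{d-1})}N^{O(1)}$. This holds already in the symmetric case with polynomially bounded weights.
\end{theorem}

\subsection{Our techniques}

As in~\cite{BH}, a dynamic program (DP) over Arora's dissection stores rounded weight sums of components, in units that vary from one component to another. Rounding loses prize, and we pay for this loss with length. Let $g$ be the largest prize that can be added to $F^*$ by an $O(\eps)$ fraction of extra length. After buying a constant fraction of $g$, we can afford an additive error proportional to $g$.

The number $g$ may be exponentially smaller than $\prize(F^*)$. However, its maximality means that a heavy component already contains almost all the weight that is cheap to reach from it. Its weight is then close to a number determined by the region it visits, and the DP stores only the region and the difference. This extends the idea, used in~\cite{BH} for the penalty version, of setting aside heavy vertices that must be connected.

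A cube may be crossed by $\eps^{-(d-1)}$ components, which is too many to store a number for each. We use the fact that merging $M$ components of comparable prize gains about $M^2$ times that prize. After performing all profitable merges and discarding components of small prize, only $O(\eps^{-5(d-1)/6})$ components cross any cube.

Three further ingredients are borrowed. Lemma~\ref{lem:patch} is a variant of the sparsity-sensitive patching of~\cite{KNW}, which we prove in the form we need. Connectivity is handled by the rank-based method of Bodlaender, Cygan, Kratsch and Nederlof~\cite{BCKN}, as in~\cite{KNW}. The table is indexed by length and maximizes prize, as in~\cite{WZ}.

\section{Preliminaries}\label{sec:prelim}

The letter $f$ ranges over the $2q$ weight functions, and $\bar f$ denotes its partner: $\bar a_j=b_j$ and $\bar b_j=a_j$. Merging disjoint sets $X,Y\subseteq V$ \emph{gains}
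\begin{equation}\label{eq:gain}
\pi(X\cup Y)-\pi(X)-\pi(Y)\ \ge\ f(X)\bar f(Y)+f(Y)\bar f(X)\ \ge\ 2\sqrt{f(X)\bar f(X)\,f(Y)\bar f(Y)}.
\end{equation}
The gain from merging several sets is the sum of the gains of all pairs among them.

We may assume that $\eps\le1/16$ is a power of two. Let $\kappa$ be a sufficiently large power of two, depending only on $d$ and $q$. In Sections~\ref{sec:prelim}--\ref{sec:multi} no hidden constant depends on $\kappa$. Put
\[ D=d-1,\qquad \delta=\eps/\kappa,\qquad r=1/\delta,\qquad m=r^{5D/6},\qquad B=dn(r+1),\qquad x=\eps B. \]
An instance is \emph{normalized} if it has at most $n$ terminals and they are distinct points of $(\ZZ+\frac12)^d\cap[3B,L-3B]^d$, where $L=O(nB)$ is a power of two. The following routine reduction is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:norm}
To prove Theorem~\ref{thm:main}, it suffices to solve the following task in time $2^{O(r^D)}(NL)^{O(1)}$. Given a normalized instance, find a network of length at most $B+10x$ whose prize is at least that of every network of length at most $B$.
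\end{lemma}

Notice that $B+10x\le2B$.

\paragraph{The dissection.}
A \emph{shift} is a vector $\xi\in\{0,\dots,L-1\}^d$. Its \emph{cubes} are the root $\prod_i[-\xi_i,2L-\xi_i]$ and the cubes obtained by repeated halving in all directions, down to \emph{leaves} of side $1$. Let $\tau$ be the largest power of two with $d\tau\le x/2$, so that $\tau\ge1$ and $B/\tau=O(r)$. The cubes of side $\tau$ are called \emph{tiles}. They have diameter at most $x/2$.

A \emph{grid hyperplane} is a set $\{p:p_i=k\}$ with $k$ an integer and $0<k<L$. Its \emph{scale} $\ell$ is the largest power of two dividing $k+\xi_i$. For a uniformly random shift, the scale takes a given value $\ell$ with probability at most $1/\ell$. For every power of two $s\in[\delta,L]$, the grid $-\xi+s\ZZ^d$ divides the hyperplane into $D$-dimensional \emph{cells} of side $s$. The cells do not depend on $\xi_i$, so they are independent of the scale. The cells of side $\ell$ inside the root are called \emph{walls}. Each wall is the common facet of two sibling cubes. A facet of a cube that lies in a grid hyperplane is a cell inside a wall.

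\paragraph{Layered forests.}
Let $\Lambda$ be the set of points of $\frac\delta2\ZZ^d$ in the root. A \emph{layered forest} $\eL$ assigns to each cube $R$ a set $P_R\subseteq\Lambda$ of \emph{portals}, which is empty for the root. Its \emph{vertices} are some of the terminals and all the portals. Portals of different cubes count as different vertices even when they coincide. The \emph{bag} of $R$ consists of $P_R$ and the portals of the children of $R$. The bag of a leaf consists of its portals and its terminal, if it has one that is a vertex.

In addition, $\eL$ has a set of \emph{links}, each a subset of one bag. The \emph{cost} of a link $Y$ is the least cost of a tree with vertices in $\Lambda$ that spans the positions of $Y$, where an edge costs its length rounded up to a multiple of $\delta$. It can be computed in time $3^{|Y|}|\Lambda|^{O(1)}$~\cite{DW}. A shortest Steiner tree of $Y$ has $O(|Y|)$ edges, so the cost exceeds its length by only $O(\delta|Y|)$.

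The cost of $\eL$ is the total cost of its links. Its \emph{parts} are the connected components of the hypergraph of links. For a part $K$ we write $f(K)$ and $\pi(K)$ for $f(K\cap V)$ and $\pi(K\cap V)$, and we let $\prize(\eL)=\sum_K\pi(K)$. Replacing each link by its tree gives a network of length at most the cost of $\eL$ and of prize at least $\prize(\eL)$.

\paragraph{Descriptions.}
A \emph{description} of an object is a bit string from which a fixed algorithm computes the object in time $(NL)^{O(1)}$, given the instance, the shift and the cube under discussion. The next lemma is also proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:walk}
A connected network of length $\lambda$ meets $O(\lambda/s+1)$ cubes of side $s$. Given one point of the network, any set of these cubes has a description of $O(\lambda/s+1)$ bits.
\end{lemma}

Finally, let $\mathcal T$ be a set of pairs $(p,w)$, where $p$ is a partition of a set $U$ and $w$ is a number. A subset $\mathcal T'$ \emph{represents} $\mathcal T$ if, for every partition $p'$ of $U$, the largest $w$ among the pairs for which $p$ and $p'$ together connect $U$ is the same in $\mathcal T'$ as in $\mathcal T$. We state the following result for maximization, which is equivalent to its original form.

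\begin{theorem}[{\cite[Theorem 3.7]{BCKN}}]\label{thm:rank}
A representing subset of size at most $2^{|U|}$ can be computed deterministically with $|\mathcal T|\,2^{O(|U|)}$ operations.
\end{theorem}

\section{Structural theorem}\label{sec:struct}

For $X\subseteq V$, let $\A(X)$ be the set of all terminals that share a tile with a member of $X$. For a part $K$ we write $\A(K)$ for $\A(K\cap V)$.

\begin{theorem}\label{thm:struct}
Let $F^*$ be a network of length at most $B$ in a normalized instance. There are a shift, a power of two $G$ with $1\le G\le 2\pi(V)+1$, and a layered forest $\eL$ of cost at most $B+10x$ with the following properties. At most one part of $\eL$ is called \emph{special}, and the others are called \emph{ordinary}.
\begin{enumerate}
\item[(S1)] $\prize(\eL)>\prize(F^*)-1+G/32$.
\item[(S2)] $\sum_R\side(R)\,|P_R|=O(B\log L)$.
\item[(S3)] Each $P_R$ has $O(r^D)$ portals and meets $O(m)$ parts. Together with its partition by parts, it has a description of $O(r^D+\log L)$ bits.
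\item[(S4)] Let $K$ be ordinary, and let $Z$ be a connected network of length at most $x$ containing a terminal of $K$. Then $f((Z\cap V)\setminus K)\,\bar f(K)\le G$ for every $f$.
\item[(S5)] If $\side(R)\le\tau$, then for each $f$ at most one ordinary part $K$ meeting $P_R$ has $f(K)\bar f(K)>dG\side(R)/x$.
\item[(S6)] For every part $K$ and every $f$ with $\bar f(K)>0$, there is a set $X\subseteq V$ with a description of $O(r+\log L)$ bits such that $f(X\mathbin{\triangle}(K\cap V))\le 2n^2G/\bar f(K)$.
\end{enumerate}
\end{theorem}

Before the proof, we show how to turn a network into a layered forest. Let $F$ be a network with $O(n)$ segments, length at most $2B$, and a terminal in every component. Cut $F$ along the grid hyperplanes, after displacing them by a tiny generic vector for this purpose only. There are $O(B)$ cut points, each between two leaves with a common facet. For each cut point, take the nearest center of a cell of side $\delta$ in that facet, and call it a \emph{crossing}. The crossings do not depend on the shift. Order them lexicographically.

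For a crossing $y$, let $\ell=\ell(y)$ be the scale of its hyperplane. Its \emph{rank} $s=s(y)$ is the largest side of a cell in which $y$ is the first crossing. Call $y$ \emph{near} if $s<\delta\ell$, and \emph{far} otherwise. Thus the far crossings of a wall are the first crossings of its cells of side $\delta\ell$. The \emph{charge} of $y$ is
\[ \omega(y)=\begin{cases} s&\text{if } s<\delta\ell,\\ \delta\ell\sqrt{\delta\ell/s}&\text{if }\delta\ell\le s<\ell,\\ 0&\text{if } s\ge\ell.\end{cases} \]
For a far crossing with $s\ge\ell$, put $\hat y=y$. For any other far crossing, let $\hat y$ be the center of the cell of side $\max(\delta,\delta^2\ell^2/s)$ that contains $y$. Then $y$ and $\hat y$ lie in the same cell of side $\delta\ell$, at distance at most $d\,\omega(y)$.

The set $P_R$ is defined facet by facet. Take a facet of $R$ that contains a crossing and lies in a wall of side $\ell$. If $\side(R)<\delta\ell$, it contributes its first crossing. Otherwise it contributes $\hat y$ for each of its far crossings $y$.

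\begin{lemma}\label{lem:patch}
For some shift, there are a network $J$ of length at most $x$ and a layered forest of cost at most $\len(F)+x/2$, on these portals and all the terminals, such that the following hold.
\begin{enumerate}
\item[(a)] Terminals connected by $F$ lie in one part, and every part contains a terminal. All the portals $\hat y$ that come from one far crossing $y$ lie in one part.
\item[(b)] Each part $K$ lies in a single component of $J\cup F_K$, where $F_K$ is the union of the components of $F$ whose terminals belong to $K$.
\item[(c)] $\sum_y\omega(y)=O(\delta B)$ and $\sum_y\ell(y)=O(B\log L)$. A wall of side $\ell\ge\tau$ contains $O(r\sqrt{\tau/\ell})$ crossings.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a random shift. The rank and the scale of a crossing are independent. Conditioning on the rank $s$ and summing over powers of two $\ell$, we get
\[ \mathbf E\,\omega(y)\le\sum_{\ell>s/\delta}\frac s\ell+\sum_{\ell\le s/\delta}\delta\sqrt{\delta\ell/s}\le5\delta. \]
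Similarly $\mathbf E\,\ell(y)\le1+\log L$. The variable that equals $\sqrt{\ell(y)/\tau}$ when $\ell(y)\ge\tau$, and $0$ otherwise, has mean at most $4/\tau$. Sum each of these three variables over the $O(B)$ crossings. By Markov's inequality, some shift makes all three sums at most four times their means. This gives (c).

Let $J$ consist of the following segments. Each one is \emph{assigned} to two cubes, one on either side of the wall.
\begin{itemize}
\item Every cut point is joined to its crossing. This segment is assigned to the two adjacent leaves.
\item Every near crossing $y$ is joined to the first crossing of the cell $C_y$ of side $2s(y)$ that contains $y$. Every far crossing $y$ is joined to $\hat y$, and in this case $C_y$ denotes the cell of side $\delta\ell(y)$ that contains $y$. The segment is assigned to the two cubes of side $\max(1,\side(C_y))$ that have $C_y$ in a facet.
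\end{itemize}
The lengths of these segments add up to $O(\delta B+\sum_y\omega(y))=O(\delta B)$.

There are three kinds of links. First, in each leaf take the union of its portion of $F$, its terminal, and the segments assigned to it. Call the components of this union \emph{pieces}. The vertices of the bag that lie on one piece form a link. Second, a segment assigned to a cube $R$ that is not a leaf becomes a link between its ends. Both ends are in the bag of $R$. Indeed, the children of $R$ have side less than $\delta\ell$, and each end is either the first crossing in a facet of a child or, when $\side(R)=\delta\ell$, a point $\hat y\in P_R$. Third, coinciding vertices of a bag are linked at zero cost.

The links of the first two kinds have total size $O(B)$, so the cost is at most $\len(F)+O(\delta B)$. Since $\delta B=x/\kappa$, the bounds on the cost and on $\len(J)$ hold for large $\kappa$.

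For (a), fix a crossing $y$, and let $y_0$ be the first crossing of its cell of side $\delta\ell$. Starting from $y$, the segments of the second type lead through crossings of increasing rank to $y_0$, and then to $\hat y_0$. Fix one side of the wall. The initial segments of this chain that are assigned to the leaf end at a portal of the leaf. Each later segment is a link in an ancestor of the leaf, and zero-cost links carry the current point up from one such link to the next. They also carry $\hat y_0$ up to the cube that has the whole wall as a facet. The two cubes that share the wall are siblings, so their copies of $\hat y_0$ are linked in the bag of their parent.

Hence the pieces on the two sides of any cut point belong to one part. It follows that all the pieces meeting one component of $F$ belong to one part, which contains the terminals of that component. Every portal occurs on one of the chains above, and (a) follows.

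Finally, every link is spanned by a piece, a segment of $J$, or a point. By the previous paragraph, the pieces of $K$ lie in $J\cup F_K$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
After deleting redundant portions and straightening paths, we may assume that $F^*$ has $O(n)$ segments and a terminal in each component. Define
\[ g_0=\max\{\prize(F^*\cup A)-\prize(F^*):\len(A)\le8x\},\qquad g=\max(g_0,1),\qquad \rho=g/x. \]
The maximum exists because the prize takes finitely many values. We build $\eL$ in three steps.

\medskip\noindent\emph{Step 1: buying a surplus.}
Take a network $A$ attaining $g_0$. We may assume it has $O(n)$ segments: contract the components of $F^*$, keep a minimal subforest of $A$ that makes the same connections among them, and straighten its paths.

The \emph{share} of a component of $F^*\cup A$ is the length of $A$ in it. Make each component of share more than $x$ a batch by itself. Pack the others greedily into batches of total share at most $2x$, all but one of which have share more than $x$. There are at most eight batches, and their gains add up to $g_0$. Restrict $A$ to the best batch, and let $F=F^*\cup A$. Then
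\begin{equation}\label{eq:surplus}
\prize(F)\ge\prize(F^*)+g_0/8,
\end{equation}
and either $\len(A)\le2x$ or $A$ lies in a single component of $F$.

Apply Lemma~\ref{lem:patch} to $F$. If $\len(A)\le 2x$, there is no special part, and we put $A_0=A$. Otherwise the special part is the one that holds the terminals of the component containing $A$, and we put $A_0=\emptyset$. In both cases $\len(A_0)\le2x$. By Lemma~\ref{lem:patch}(b), every ordinary part lies in one component of $F^*\cup A_0\cup J$.

\medskip\noindent\emph{Step 2: merging.}
Consider a polygonal path of length $\lambda\le x$ whose vertices are portals of one cube and belong to distinct ordinary parts. Call it \emph{profitable} if merging these parts gains more than $\rho\lambda$. As long as a profitable path exists, add its edges as links. This creates no portals. Each new link reduces the number of parts, so fewer than $n$ links are added.

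At any moment, let $I$ be the union of the paths added so far. Let $\Q$ be the partition of $V$ whose classes are the terminal sets of the ordinary parts and of the components of $F^*$ inside the special part. Write $\prize(\Q)=\sum_{X\in\Q}\pi(X)$. Then $\Q$ coarsens the partition given by $F^*$ and refines the one given by $F^*\cup A_0\cup J\cup I$.

The total length of the paths never exceeds $x$. Otherwise, consider the first moment when it does. At that moment $\len(A_0\cup J\cup I)\le5x$, while $\prize(\Q)-\prize(F^*)>\rho x\ge g_0$. This contradicts the definition of $g_0$. So the final cost is at most $(B+8x)+x/2+x+\delta n\le B+10x$.

Let $\gamma$ be the total prize of the parts at the end of this step, minus $\prize(F^*)$. By \eqref{eq:surplus}, $\gamma\ge g_0/8$. Let $G$ be the smallest power of two that is at least $\max(g,\gamma)$. If $\gamma\ge1$ then $G\le16\gamma$, and if $\gamma=0$ then $G=1$. In either case $\gamma>G/16-1$.

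\medskip\noindent\emph{Step 3: discarding.}
Delete every ordinary part $K$ that contains the portals $\hat y$ of a far crossing $y$ with $\pi(K)\le\rho\,\omega(y)$. The result is $\eL$. The prize lost is at most $\rho\sum_y\omega(y)=O(g/\kappa)\le G/32$. This proves (S1).

\medskip
A crossing $y$ contributes a portal to at most two cubes of each side up to $\ell(y)$, and to no larger cube. So the sum in (S2) is at most $4\sum_y\ell(y)=O(B\log L)$.

For (S4), the network $F^*\cup A_0\cup J\cup I\cup Z$ merges $K$ with every class of $\Q$ that meets $Z$. By \eqref{eq:gain}, its prize is at least $\prize(F^*)+f((Z\cap V)\setminus K)\bar f(K)$. It adds at most $5x$ to $F^*$, so the last term is at most $g_0\le G$.

For (S5), suppose two such parts exist. They have portals in $P_R$ at distance at most $d\side(R)\le x$. By \eqref{eq:gain}, merging them gains more than $\rho\,d\side(R)$. This is a profitable path, and none remained after Step 2.

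For (S6), recall that $K\cap V$ is a union of terminal sets of components of $F^*$. Let $H$ be the one with the largest $\bar f$-weight, so that $\bar f(H)\ge\bar f(K)/n$. Put $X=\A(H)$. By Lemma~\ref{lem:walk}, $X$ has a description of $O(r+\log L)$ bits. The merges inside $K$ gain at most $\gamma$, so $f((K\cap V)\setminus H)\bar f(H)\le G$. Each $v\in X\setminus H$ is within distance $x$ of $H$, so $f(v)\bar f(H)\le g_0\le G$. Therefore $f(X\mathbin{\triangle}(K\cap V))\le(n+1)G/\bar f(H)\le 2n^2G/\bar f(K)$.

It remains to prove (S3). Fix a wall $W$ of side $\ell$. Its \emph{portals} are the points $\hat y$, for far crossings $y\in W$, that survived Step 3. They are all portals of one cube with facet $W$. A part \emph{appears} in a cell of $W$ if it contains one of these portals in that cell.

\begin{claim}\label{clm:few}
Let $C\subseteq W$ be a cell of side $s=2^j\delta\ell\le\min(\ell,\tau)$, with $j\ge0$. Then $O(2^{3jD/4})$ parts appear in $C$.
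\end{claim}

To prove the claim, ignore the special part and the part that comes from the first crossing of $C$. Suppose $k$ parts remain. Every other crossing in $C$ has rank less than $s$. Since the $k$ parts survived Step 3, each has prize more than $w=\rho\,\delta\ell\,2^{-j/2}$. So for some $f$, at least $k/q$ of them satisfy $f(K)\bar f(K)>w/q$. Choose one portal in $C$ from each of these.

Let $M=\lfloor(k/q)^{1/D}\rfloor$, and assume $M\ge2$, as otherwise $k=O(1)$. Divide $C$ into $M^{D-1}$ columns that have length $s$ in one direction and width $s/M$ in the others. Some column contains $M$ chosen portals. Visiting them in order along the column gives a path of length at most $Ds\le x$. By \eqref{eq:gain}, merging their parts gains at least $M(M-1)w/q$. The path is not profitable, so
\[ M(M-1)\le q\rho Ds/w=qD\,2^{3j/2}. \]
Since $k\le q(M+1)^D$, the claim follows.

\medskip
We now describe the portals of $W$. At most one of them comes from a crossing of rank at least $\ell$, and its position takes $O(\log L)$ bits. For $s=2^j\delta\ell<\ell$ with $j\ge0$, each of the $(r/2^j)^D$ cells of side $s$ contains at most one crossing of rank $s$. The point $\hat y$ of this crossing has at most $4^{jD}$ possible positions in the cell. So these portals take $\sum_j(r/2^j)^D(1+2jD)=O(r^D)$ bits.

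Next we show that $O(m)$ parts appear in $W$, and that the partition of its portals takes $O(r^D)$ bits. Let $t=\ell/\tau$. If $t>r^{1/3}$, then $W$ has $O(r^{5/6})$ portals by Lemma~\ref{lem:patch}(c). We number the parts that appear and write down the number of each portal's part.

If $t\le r^{1/3}$, call the cells of side $\min(\ell,\tau)$ \emph{top cells}. Their side is at least $\delta\ell$. Consider the pairs formed by a top cell and a part appearing in it. By Claim~\ref{clm:few}, their number is $O(r^{3D/4})$ when $t\le1$, and
\[ O\big(t^D(r/t)^{3D/4}\big)=O\big((r^3t)^{D/4}\big)=O(m) \]
when $t>1$. We list these pairs with $O(m\log r)=O(r^D)$ bits. For each smaller cell, down to side $\delta\ell$, we record which of the parts appearing in its parent cell also appear in it. By Claim~\ref{clm:few}, this takes $\sum_j(r/2^j)^D\,O(2^{3jD/4})=O(r^D)$ bits. A cell of side $\delta\ell$ holds at most one portal, so the partition is determined.

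Finally, each of the $2d$ facets of a cube $R$ contributes to $P_R$ either at most one point of $\Lambda$, or those portals of a wall that lie in the facet. Another $O(m\log m)=O(r^D)$ bits say which parts on different facets are equal. This proves (S3).
\end{proof}

\section{The algorithm}\label{sec:algo}

A \emph{configuration} of a cube consists of a set $P\subseteq\Lambda$ of $O(r^D)$ portals, a partition of $P$ into $O(m)$ \emph{blocks}, and a number $\sigma_f(X)\ge0$ for every block $X$ and every $f$. The hidden constants are those of (S3). Suppose that each cube is given a list of at most $\Phi$ configurations, and that the list of the root holds only the empty configuration. The lists are specified in Section~\ref{sec:multi}.

For uniformity, each leaf gets a dummy child. The list of this child contains the empty configuration. If the leaf has a terminal $v$, the list also contains the configuration with the single block $\{v\}$ and $\sigma_f(\{v\})=f(v)$.

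A \emph{certificate} chooses one configuration from each list. For every cube $R$, it partitions the blocks of $R$ and of its children into \emph{groups}, each containing at most one block of $R$. It also chooses links, each lying within one group. For a group $\Gamma$ of $R$, let $\Sigma_f(\Gamma)$ be the sum of $\sigma_f$ over the blocks of $\Gamma$ that belong to children of $R$. The group is \emph{closed} if it contains no block of $R$. We join the first vertex of each closed group, in some fixed order, to an auxiliary vertex $z$. We require that
\begin{enumerate}
\item $\sigma_f(X)\le\Sigma_f(\Gamma)$ for all $f$, whenever a group $\Gamma$ of $R$ contains a block $X$ of $R$; and
\item the links and the edges to $z$ connect all the vertices.
\end{enumerate}
The \emph{cost} of the certificate is the total cost of its links. Its \emph{value} is the sum of $\sum_j\Sigma_{a_j}(\Gamma)\Sigma_{b_j}(\Gamma)$ over all closed groups $\Gamma$.

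\subsection{The dynamic programming}

A \emph{partial certificate} for $R$ makes the above choices for $R$ and its descendants only. It satisfies the first requirement, and it connects each of its vertices to $P_R\cup\{z\}$. It therefore has a cost and a value, and its connectivity induces a partition of $P_R\cup\{z\}$.

Let $\chi$ be a configuration of $R$, and let $c\le B+10x$ be a multiple of $\delta$. Consider the pairs (partition, value) of all partial certificates for $R$ with configuration $\chi$ and cost $c$. The entry $T_R[\chi,c]$ stores a subset that represents these pairs. The entries of a dummy child are immediate. For a cube $R$, we go over all configurations and costs of its children, all configurations $\chi$ of $R$, and all groupings that satisfy the first requirement. For each such choice we do the following.
\begin{enumerate}
\item Combine one stored pair from each child in every possible way, adding the values and the costs. Insert the portals of $R$ as singletons.
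\item Go through the subsets $Y$ of the groups one at a time. For each current pair, keep both the version without the link $Y$ and the version with it. After each $Y$, apply Theorem~\ref{thm:rank} separately for every cost.
\item Join the closed groups to $z$ and add their values. Discard the partitions that have a class disjoint from $P_R\cup\{z\}$, and restrict the others to $P_R\cup\{z\}$.
\end{enumerate}
We collect the resulting pairs according to $\chi$ and the cost, and apply Theorem~\ref{thm:rank} once more. At the root we take the largest stored value and recover its certificate by back pointers.

\subsection{Proof of correctness}

\begin{lemma}\label{lem:dp}
The DP finds a certificate of maximum value among those of cost at most $B+10x$, in time $2^{O(r^D)}(\Phi NL)^{O(1)}$. The links of any certificate form a layered forest whose prize is at least the value of the certificate.
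\end{lemma}

\begin{proof}
Without the reductions, the three steps generate exactly the partial certificates. Fix the configurations, the grouping and the cost at some stage. The choices still to be made then add a value and a cost that do not depend on the earlier choices. Whether they yield a connected whole depends only on the current partition and on the partition that they induce on the same vertices. So passing to a representing subset never changes the best value that can be reached.

A bag has $O(r^D)$ vertices, and hence $2^{O(r^D)}$ possible links. It has $O(m)$ blocks, and hence $m^{O(m)}\le2^{O(r^D)}$ groupings. Each stored set has $2^{O(r^D)}$ pairs. There are $L^{O(1)}$ cubes and costs. This gives the running time.

For the second statement, consider a group of $R$ that is not closed. Its block of $R$ lies in exactly one group of the parent of $R$, which we call its successor. Under this relation the groups form trees whose roots are the closed groups. The vertex sets of these trees partition the vertices. No link leaves such a set, and each set has exactly one edge to $z$. By the second requirement, each set is therefore a part. By the first requirement and induction, $\Sigma_f(\Gamma)$ is at most the $f$-weight of the terminals in the subtree of $\Gamma$. So the closed group of a part $K$ contributes at most $\pi(K)$ to the value.
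\end{proof}

\section{Multiplicative prizes}\label{sec:multi}

We now equip the layered forest of Theorem~\ref{thm:struct} with numbers $\sigma_f$ that lose little prize and have short descriptions. Fix $F^*$, the shift, $G$ and $\eL$ as in that theorem.

\subsection{Rounding the weights}

Let the blocks and the groups be the nonempty intersections of the parts with the sets $P_R$ and with the bags, respectively. Each part is connected and each link lies in a bag. So each part $K$ has exactly one closed group, and that group belongs to a cube containing all the terminals of $K$. For the same reason, if $K$ meets the bag of $R$ and has a terminal in a child $R'$, then $K$ has a block in $R'$.

Call a pair $(K,f)$ \emph{negligible} if $f(K)\bar f(K)\le\delta G/n$. In that case put $\sigma_f=0$ on all portal blocks of $K$. Otherwise, for each cube $R$ with $K\cap P_R\ne\emptyset$, define the \emph{unit}
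\[ u_f(K,R)=\text{the largest (possibly fractional) power of two not exceeding}\quad\frac{\delta G\side(R)}{B\log L\cdot\bar f(K)}. \]
Working upward, let $\sigma_f(K\cap P_R)$ be $\Sigma_f$ of the group of $K$ in $R$, rounded down to a multiple of $u_f(K,R)$. These choices satisfy both requirements of a certificate.

\begin{lemma}\label{lem:round}
The resulting value exceeds $\prize(F^*)-1$. Moreover, if $(K,f)$ is not negligible and $K$ meets $P_R$, then
\begin{equation}\label{eq:est}
f(K\cap R)-G/\bar f(K)\ \le\ \sigma_f(K\cap P_R)\ \le\ f(K\cap R),
\end{equation}
where $f(K\cap R)$ is the weight of the terminals of $K$ in $R$.
\end{lemma}

\begin{proof}
For a pair that is not negligible, the total amount rounded away is at most $e_f(K)=\sum_Ru_f(K,R)$. By (S2),
\[ \sum_{K,f}e_f(K)\bar f(K)\le\frac{2q\,\delta G}{B\log L}\sum_R\side(R)|P_R|=O(\delta G). \]
For large $\kappa$ this is at most $G$, which gives \eqref{eq:est}. In the closed group of $K$, the term $a_j(K)b_j(K)$ is underestimated by at most $e_{a_j}(K)b_j(K)+e_{b_j}(K)a_j(K)$. There are at most $n$ parts, so the negligible terms add up to at most $q\delta G$. The value is thus at least $\prize(\eL)-O(\delta G)\ge\prize(\eL)-G/32$, and (S1) completes the proof.
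\end{proof}

\subsection{Counting the configurations}

For large cubes we need to predict the weight of a part from the tiles it visits. Let $T$ be a tile. The \emph{size} of a set $Y\subseteq V\cap T$ is the sum of $\side(R)$ over the cubes $R\subseteq T$ that contain a point of $Y$. By Lemma~\ref{lem:walk}, there is a constant $c_0$ such that $Y$ has size at most $c_0B\log L$ whenever it lies on a connected network of length at most $2B$. Let $\best_f(T)$ be the largest value of $f(Y)$ over the sets $Y\subseteq V\cap T$ of size at most $c_0B\log L$. Sizes are integers, so $\best_f(T)$ is computed exactly in time $(NL)^{O(1)}$ by a knapsack DP over the cubes inside $T$, indexed by size.

\begin{lemma}\label{lem:best}
Suppose an ordinary part $K$ has a terminal in the tile $T$, and $\bar f(K)>0$. Then
\[ 0\le\best_f(T)-f(K\cap T)\le O(r\log L)\cdot G/\bar f(K). \]
\end{lemma}

\begin{proof}
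The first inequality holds by the choice of $c_0$. Let $Y$ attain $\best_f(T)$. For each cube $R\subsetneq T$ that contains a point of $Y$, join the center of $R$ to the center of its parent. Terminals are centers of leaves, so this gives a tree inside $T$ that spans $Y$ and has length $O(B\log L)$. Cut a tour of this tree into $O(r\log L)$ paths of length at most $x/2$. Each path can be joined to a terminal of $K$ in $T$ by a segment of length at most $x/2$. By (S4), the terminals outside $K$ on each path have $f$-weight at most $G/\bar f(K)$.
\end{proof}

\begin{lemma}\label{lem:count}
For every cube $R$, the configuration defined above has a description of $O(r^D+\log(NL))$ bits.
\end{lemma}

\begin{proof}
The portals and the blocks are covered by (S3), and $G$ takes $O(\log N)$ bits. There are $O(m)$ pairs $(K,f)$ such that $K$ meets $P_R$. Negligible pairs need only a flag. For any other pair, write $u=u_f(K,R)$ and $\sigma=\sigma_f(K\cap P_R)$. We describe $u$, a reference number $\nu$, and the integer \emph{offset} $\sigma/u-\lfloor\nu/u\rfloor$. We repeatedly use
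\begin{equation}\label{eq:unit}
\frac{G}{\bar f(K)}\le\frac{2rB\log L}{\side(R)}\cdot u.
\end{equation}

Call the pair \emph{exceptional} if $K$ is special, or if $\side(R)\le\tau$ and $f(K)\bar f(K)>dG\side(R)/x$. By (S5), at most $4q$ pairs are exceptional. For each of them, we write down the exponent of $u$ and the set $X$ of (S6), and take $\nu=f(X\cap R)$. By (S6) and \eqref{eq:est}, $|\sigma-\nu|\le(2n^2+1)G/\bar f(K)$. By \eqref{eq:unit}, the offset is at most $L^{O(1)}$ in absolute value. So the exceptional pairs take $O(r+\log(NL))$ bits in total.

In the remaining pairs $K$ is ordinary. For each such part we describe the set of tiles that contain its terminals. We do this by applying Lemma~\ref{lem:walk} to the network of its links, starting from its first portal in $P_R$. The costs of the parts add up to at most $2B$, so all these sets together take $O(B/\tau+m)=O(r^D)$ bits. They determine the sets $\A(K)$.

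By (S4), every $v\in\A(K)\setminus K$ has $\bar f(v)\le G/f(K)$. Since the pair is not negligible,
\[ \bar f(K)\le\bar f(\A(K))\le\bar f(K)+nG/f(K)\le(1+rn^2)\bar f(K). \]
This leaves $O(\log L)$ candidates for $u$. For the offset there are two cases.
\begin{itemize}
\item If $\side(R)\le\tau$, take $\nu=0$. The pair is not exceptional, so $\sigma\le f(K)\le dG\side(R)/(x\bar f(K))$. By \eqref{eq:unit}, the offset is $O(r^2\log L)$.
\item If $\side(R)>\tau$, let $\nu$ be the sum of $\best_f(T)$ over the $O(r)$ tiles $T\subseteq R$ that contain a terminal of $K$. By Lemma~\ref{lem:best} and \eqref{eq:est}, $|\sigma-\nu|=O(r^2\log L)\,G/\bar f(K)$. By \eqref{eq:unit}, the offset is $O(r^4\log^2L)$ in absolute value.
\end{itemize}
So these units and offsets take $O(m\log r+m\log\log L)$ bits. The first term is $O(r^D)$. For the second, Young's inequality gives
\[ m\log\log L\le m^{6/5}+(\log\log L)^6=r^D+O(\log L).\qedhere \]
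\end{proof}

\subsection{Collecting the full prize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We solve the task of Lemma~\ref{lem:norm}. Go over all $L^d$ shifts. For each cube other than the root, decode every string of at most the length given in Lemma~\ref{lem:count}, and list the results that are configurations. Then $\Phi=2^{O(r^D)}(NL)^{O(1)}$. Run the DP for each shift, and output the network of the most valuable certificate found. Its length is at most $B+10x$, and by Lemma~\ref{lem:dp} the total time is $2^{O(r^D)}(NL)^{O(1)}$.

Let $F^*$ be any network of length at most $B$. For the shift of Theorem~\ref{thm:struct}, Lemmas~\ref{lem:round} and~\ref{lem:count} show that the lists admit a certificate of cost at most $B+10x$ and value more than $\prize(F^*)-1$. By Lemma~\ref{lem:dp}, the prize of the output also exceeds $\prize(F^*)-1$. Prizes are integers, so it is at least $\prize(F^*)$.
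\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cor}]
Compute the list of Theorem~\ref{thm:main} with $\eps/3$ in place of $\eps$. Estimate the length of each forest from above, within a factor $1+\eps/3$. For $S$-MPCSF, return the forest of least estimated length among those with prize at least $S$. For MPCSF, return the forest that minimizes estimated length plus penalty. Both claims follow from $(1+\eps/3)^2\le1+\eps$.
\end{proof}

\section{Hardness}\label{sec:hard}

Kisfaludi-Bak et al.~\cite[Theorem 1.2]{KNW} prove that, under Gap-ETH and for every $d\ge2$, \emph{rectilinear} Steiner tree in $\RR^d$ has no $(1+\eps)$-approximation in time $2^{o(1/\eps^{d-1})}n^{O(1)}$. They leave the Euclidean case open, so it is not enough to note that $S$-MPCSF contains Steiner tree. We instead use small prizes to make a Euclidean tree follow the grid.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
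Let $U$ be a rectilinear instance with $n$ points, and let $1/\eps\ge8$ be an integer. Scaling and rounding change the optimum by a factor $1+O(\eps)$ only. So we may assume that $U$ consists of $k\ge2$ vertices of an integer grid of side $O(n/\eps)$. Some optimal tree is a union of unit edges of this grid~\cite{Snyder}. Let $t$ be its length. We try all of the polynomially many values of $t$ and keep the shortest tree obtained, so it suffices to analyze the correct value.

On every unit edge place \emph{beads} at spacing $\eps^2$, leaving a margin of $3\eps$ at both ends. Each edge gets $\beta=(1-6\eps)\eps^{-2}+1$ beads. Let $M$ be the total number of beads. Give weight $1$ to each bead and weight $\Omega=3M^2$ to each point of $U$. Use symmetric prizes and $S=(\Omega k+\beta t)^2$. (Large weights are used in the same way in the reduction from $k$-MST in~\cite{BH}.)

The optimal rectilinear tree is feasible, so a $(1+\eps)$-approximate solution has Euclidean length at most $(1+\eps)t$. If it split $U$, its prize would be at most $(\Omega(k-1)+M)(\Omega k+M)<\Omega^2k^2\le S$. If the component of $U$ had fewer than $\beta t$ beads, the prize would be at most $(\sqrt S-1)^2+M^2<S$. So one component $F$ contains $U$ and at least $\beta t$ beads.

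The \emph{tube} of an edge is the closed $\ell_\infty$-neighborhood of radius $\eps$ of the segment spanned by its beads. The tubes are pairwise disjoint and avoid $U$. Consider a component of the intersection of $F$ with a tube, of length $\lambda$ and with $b\ge1$ beads. Then $\lambda\ge(b-1)\eps^2$. Also $\lambda\ge\eps$, because the component reaches the boundary of the tube. Hence $b\eps^2\le(1+\eps)\lambda$. Summing over these components, the length of $F$ inside the tubes is at least $\beta t\eps^2/(1+\eps)\ge(1-7\eps)t$. Its length outside the tubes is therefore at most $8\eps t$.

Let $\psi\colon\RR\to\RR$ be the continuous function that equals $i$ on $[i-\eps,i+\eps]$ for every integer $i$, and has slope $1/(1-2\eps)$ elsewhere. Apply $\psi$ to every coordinate. The image of $F$ is a connected network containing $U$. Inside a tube, only one coordinate of the image varies. So the $\ell_1$-length of the image is at most
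\[ \frac{(1+\eps)t+\sqrt d\cdot8\eps t}{1-2\eps}=(1+O(\eps))\,t. \]
Replacing its segments by axis-parallel paths and pruning gives a $(1+O(\eps))$-approximate rectilinear Steiner tree. The instance we built has size polynomial in $n/\eps$. An algorithm as in the theorem would thus contradict the lower bound of~\cite{KNW}.
\end{proof}

\section{Conclusion}

With multiplicative prizes in fixed dimension, the quota can be met in full in time $2^{O(1/\eps^{d-1})}N^{O(1)}$, and under Gap-ETH the exponent $1/\eps^{d-1}$ cannot be improved.

Two questions remain. The degree of our polynomial in $N$ grows with $d$ and $q$, and we do not know whether near-linear time is possible. Also, Theorem~\ref{thm:hard} concerns the quota version only. A matching lower bound for the penalty version would follow from one for Euclidean Steiner tree.

\appendix
\section{Deferred proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
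Put the empty forest on the list. It serves every $F^*$ that connects no two terminals. For any other $F^*$, let $\Delta$ be the largest $\ell_\infty$-distance between two terminals that it connects. Then $\len(F^*)\ge\Delta$. We may also assume $\len(F^*)\le dn\Delta$, since spanning trees of the terminal sets of its components achieve this bound. We try as budgets all numbers $b=(1+\eps)^i\|u-v\|_\infty$, where $u\neq v$ are terminals and $0\le i\le\lceil\log_{1+\eps}(dn)\rceil$. One of them satisfies $\len(F^*)\le b\le(1+\eps)\len(F^*)$.

For each budget, rescale so that $b=dnr$. Move every terminal to a nearest point of $(\ZZ+\frac12)^d$, and add up the weights of terminals that land on the same point. A network for either instance becomes one for the other, with no loss of prize, when we add the $n$ segments along which the terminals moved. Their total length is at most $dn=\delta b$. In particular, $F^*$ becomes a network of length at most $B$.

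Next, whenever two consecutive values of a coordinate differ by more than $3B$, translate the terminals on one side so that the gap becomes exactly $3B$. No component of length at most $2B$ has terminals on both sides of such a gap, before or after the translation. So networks of length at most $2B$ transfer in both directions, one component at a time, with no increase in length and no loss of prize. After an integer translation, the instance is normalized.

Solve the task on this instance and transfer the result back. We obtain a forest with prize at least $\prize(F^*)$ and length at most $B+10x+dn\le(1+13\eps)b\le(1+15\eps)\len(F^*)$. Finally, replace $\eps$ by $\eps/16$. Since $r=\kappa/\eps$ and $L=O(n^2r)$, the running time is as stated in Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Traverse the network by a closed tour of length at most $2\lambda$ that starts at the given point. Mark the start, and then mark a point after every $s$ units of length. There are $O(\lambda/s+1)$ marks, and every point of the network is within distance $s/2$ of one of them. For each mark choose a cube of side $s$ that contains it. Every cube of side $s$ that meets the network then equals or touches a chosen cube. For each mark, record the position of its cube relative to the previous one, and which of the at most $3^d$ cubes equal to or touching it belong to the set. This takes $O(1)$ bits per mark.
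\end{proof}

\end{document}
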